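\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{note*}{Note}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\la}[1]{\langle #1\rangle}

\title{Lines, Conics and the Picard Group of Smooth\\ $(\zz/2\zz)^4$-invariant Quartic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

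\begin{document}
\maketitle

\begin{abstract}
We prove that on every smooth Heisenberg invariant quartic surface, in every characteristic other than $2$, the lines and conics generate a primitive sublattice of the Picard group. We also give the exact number of lines on each such surface in terms of its coefficients. Over $\cc$ the lines divide the family into twelve kinds of strata, with $0,8,16,\dots,64$ lines. We find the Picard lattice of a very general member of each, and we characterise the Picard lattices of all smooth members of the family.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\neq2$, and let $\Gamma\cong(\zz/2\zz)^4$ act on $\pp^3_k$ through
\[
[x:y:z:w]\mapsto[y:x:w:z],\ [z:w:x:y],\ [x:y:-z:-w],\ [x:-y:z:-w].
\]
The quartics whose equation is invariant under these substitutions form the family
\begin{equation}\label{eq:family}
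A(x^4+y^4+z^4+w^4)+Bxyzw+C(x^2y^2+z^2w^2)+D(x^2z^2+y^2w^2)+E(x^2w^2+y^2z^2)=0
\end{equation}
over $\pp^4$. We call them \emph{invariant quartics}. Over $\cc$, Barth and Nieto \cite{BN} showed that those containing a line are parameterised by a quintic threefold $N_5$ and ten quadric cones. Eklund \cite{Ekl} proved that the Picard group of a very general invariant quartic has rank $16$ and is generated by $320$ conics. Bouyer \cite{Bou} then studied the intersections of the cones. His main theorem concerns, in characteristic zero, a very general member of each of five families $\mathcal X$, $\mathcal X_{C,D,E}$, $\mathcal X_{C,D}$, $\mathcal X_B$, $\mathcal X_C$, a particular surface $Y$, and the Fermat quartic $F_4$. It gives the number of lines and the Picard lattice, and shows that lines and conics generate the latter. For $Y$ it leaves two candidate lattices, and leaves generation open.

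Here we treat all smooth invariant quartics at once, supersingular ones included.

\begin{thm*}[Summary of Theorem \ref{thm:main}]
Let $X$ be any smooth invariant quartic over $k$.
\begin{itemize}
\item The lines and conics on $X$ generate a primitive sublattice of $\Pic(X)$. In particular they generate $\Pic(X)$ whenever they span $\Pic(X)\otimes\qq$.
\item $X$ contains exactly $8\kappa+32\varepsilon$ lines. Here $\kappa$ is the number of cones through its parameter point, and $\varepsilon$ is $1$ if that point is on $N_5$ and $0$ otherwise.
\item Over $\cc$ there are, up to symmetry, exactly twelve strata cut out by $N_5$ and the cones. Their very general members have the Picard lattices listed in Table \ref{tab:strata}, all generated by lines and conics. In particular $\Pic(Y)\cong E_8\la{-1}^{\oplus2}\oplus U\oplus\la{-4}\oplus\la{-24}$.
\item Over $\cc$ the Picard lattices that occur correspond to the primitive positive definite sublattices of $U\la4^{\oplus2}\oplus\la2\oplus\la1$ with no vector of norm $1$, $2$ or $4$.
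\end{itemize}
\end{thm*}

\begin{rem*}
Besides \cite{Bou}, the result closest to the first statement is due to Degtyarev \cite{Deg}. He classified by computer the configurations of lines and conics on smooth complex quartics with sixteen disjoint conics, and found that these curves generate the Picard group of a very general surface with a given configuration. Those quartics carry a projective symplectic action of $(\zz/2\zz)^4$, so by Lemma \ref{lem:heis} they form a three dimensional subfamily of \eqref{eq:family}. Counting curves in the coordinates of the Kummer lattice, as we do in Lemma \ref{lem:count}, is also the approach of \cite{Deg,GS}.

Several rows of Table \ref{tab:strata} are known. The lattices in its upper half, other than that of $Y$, are in \cite{Bou}. A very general point of $N_5$ is treated in \cite{BN,Ekl,GS}. The surfaces with $56$ and $64$ lines are the quartic $\mathbf Q_{56}$ and Schur's quartic in the classification of \cite{DIS}, and our conic counts for them agree with those in \cite{Deg}.
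\end{rem*}

In Section \ref{sec:lattices} we attach to $X$ a positive definite lattice $R_X$ of rank at most six. In Section \ref{sec:lines} we show that lines and conics correspond to its vectors of norm $3,6,8,9,12$, and we classify the configurations of lines. In Section \ref{sec:picard} we prove by an averaging argument that these vectors span a primitive sublattice, and we identify the Picard lattices.

\begin{note*}
A pair of distinct intersecting lines counts as a conic. None of our arguments needs a computer. For standard facts on K3 surfaces we refer to \cite{Huy}.
\end{note*}

\section{Lattices}\label{sec:lattices}

For a lattice $L$ we write $L^*$ for its dual, $\Disc(L)$ for its Gram determinant, $L\la m$ for $L$ with the form multiplied by $m$, and $L_\ell=L\otimes\zz_\ell$. The hyperbolic plane is $U$, and the root lattices $A_2,D_8,E_8$ are positive definite. We use two standard results.
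\begin{itemize}
\item The genus of an even lattice is determined by its signature and discriminant form. If the lattice is indefinite and its rank exceeds the minimal number of generators of $L^*/L$ by at least two, it is alone in its genus \cite[Cor.~1.9.4, 1.13.3]{Nik2}.
\item In an even lattice $L$ containing $U^{\oplus2}$, the vectors $v$ of given square with $v\cdot L=\zz$ form one orbit under isometries (Eichler's criterion, \cite[Prop.~3.3]{GHS}).
\end{itemize}

Let $X$ be a smooth complex invariant quartic, $L=H^2(X,\zz)$, and $h$ the hyperplane class. The triple $(L,\Gamma,h)$ is independent of $X$ up to isomorphism, and $\Gamma$ acts symplectically \cite[\S4]{Ekl}. By \cite[Thm~4.7]{Nik1}, the action on $L$ of a finite abelian symplectic group is unique up to isometry. So we may compute with the translations by $2$-torsion points on a Kummer surface, which gives the following model \cite[\S\S2--3]{GS}.

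There are orthogonal classes $K_a$, $a\in\ff_2^4$, of square $-2$, which $\Gamma$ permutes by translations. Their orthogonal complement is $U\la2^{\oplus3}$, on which $\Gamma$ acts trivially. The elements of $L$ are the vectors
\[
c=\tfrac12\Bigl(t+\sum_a\xi_aK_a\Bigr),\qquad t\in U\la2^{\oplus3},\quad\xi\in\zz^{16},
\]
for which $\xi\bmod2$ is a function of degree at most two on $\ff_2^4$ whose class modulo affine functions corresponds to $t\bmod 2$ under a fixed isomorphism. Each class has $32$ functions, and their weights (sizes of supports) are as follows.
\begin{itemize}
\item The trivial class has one function of each weight $0$, $16$, and thirty of weight $8$.
\item A class of rank two has four of each weight $4$, $12$, and twenty-four of weight $8$. The supports of size $4$ are the cosets of a plane.
\item A class of rank four has sixteen of each weight $6$, $10$. Those of weight $6$ are translates of each other.
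\end{itemize}

Put $\delta=\frac12\sum K_a$. The invariant lattice is $M=U\la2^{\oplus3}\oplus\zz\delta$, and $\Lambda=M^\perp$ is given by $t=0$, $\sum\xi_a=0$. With $j=\frac12\sum\xi_a\in\zz$, the projection of $c$ to $M^*=L/\Lambda$ is $\pr(c)=\frac12t+\frac j8\delta$. Set $\nu(c)=-8\pr(c)^2$. Then
\begin{equation}\label{eq:nu}
\nu(c)=j^2-2t^2\equiv j^2\pmod 8,\qquad 4|\xi|^2-j^2=-8c^2-\nu(c).
\end{equation}
All this extends to $L_2$. We call $c\in L_2$ \emph{divisible} if $c\in\Lambda+2L_2$, that is, if $t$ and $j$ are both even.

\begin{lem}\label{lem:count}
Let $c\in L_2$ satisfy $c^2\in\zz$ and $c\cdot\Lambda\subset\zz$, and put $\nu=\nu(c)$. The number of vectors of square $-2$ in $c+\Lambda$ is
\begin{itemize}
\item $320$ if $\nu=-8$,
\item $24$ if $\nu=0$ and $c$ is not divisible,
\item $16$, forming one $\Gamma$-orbit, if $\nu=1$,
\item $4$, forming one $\Gamma$-orbit, if $\nu=4$ and $c$ is not divisible,
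\item $0$ if $\nu=4$ and $c$ is divisible, or if $\nu>4$.
\end{itemize}
\end{lem}

\begin{proof}
The differences $\xi_a-\xi_b=c\cdot(K_b-K_a)$ are integers. Adding a constant $\lambda\in\zz_2$ to all $\xi_a$ adds $8\lambda$ to $j$, and changes neither $4|\xi|^2-j^2$ nor the class of $\xi$. After such a shift, and possibly a change of sign, we have to count the $\xi\in\zz^{16}$ in a given class with
\[
\sum\xi_a=2j,\qquad 4|\xi|^2=16+j^2-\nu,\qquad\text{where }0\le j\le4 .
\]
As $L_2$ is even, the second equation holds modulo $16$ on the whole coset. So it tells us the weights in the class modulo $4$.

Let $\nu\ge0$. The integer $|\xi|^2$ is even and at least $2j$. It is not $2$, as weight $2$ does not occur. It is not $0$, as $M_2$ has no vector of square $-2$. This leaves five possibilities for $(\nu,j,|\xi|^2)$.
\begin{itemize}
\item $(0,0,4)$ and $(0,4,8)$. If $c$ is not divisible, the class has rank two. The solutions are respectively the $4\cdot\binom42$ vectors with non-zero entries $1,1,-1,-1$, and the $24$ indicator functions of weight $8$.
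\item $(1,1,4)$. The non-zero entries are a single $2$ in the trivial class, and $1,1,1,-1$ in a class of rank two. Either way we get one orbit of size $16$.
\item $(1,3,6)$. The solutions are the $16$ indicator functions of weight $6$.
\item $(4,2,4)$. The solutions are the indicator functions of weight $4$. There are four if $c$ is not divisible, and none otherwise.
\end{itemize}

If $\nu=-8$, then $(j,|\xi|^2)$ is $(0,6)$ or $(4,10)$, and the class has rank four. The first case has $16\cdot\binom63=320$ solutions. In the second, one entry is $-1$ or $2$ and the others are $0$ or $1$, which gives $16\cdot10+16\cdot10=320$ solutions.
\end{proof}

Let $P_0$ be the primitive closure of $\Lambda+\zz h$ in $L$. It is the Picard lattice of a very general invariant quartic, and it is generated by its $320$ classes of square $-2$ and degree $2$ \cite{Ekl}. Let $T=P_0^\perp\subset M$.

Write $h=t+a\delta$. Since $t^2=4+8a^2$, the vector $t$ is not divisible by $2$. As $h$ is primitive, it follows that $h\cdot M=2\zz$. Hence $P_0/\Lambda$ is generated by $h/2\in M^*$, so the degree identifies $P_0/\Lambda$ with $2\zz$. Eichler's criterion in $M\la{\frac12}$ gives the known isometry $T\cong U\la2^{\oplus2}\oplus\la{-4}\oplus\la{-8}$. We put
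\[
W=L/P_0=T^*\la{-8}\cong U\la4^{\oplus2}\oplus\la2\oplus\la1,\qquad
Q(v)=v\cdot v=8(a_1b_1+a_2b_2)+2m^2+n^2,
\]
where $a_i,b_i,m,n$ are the coordinates of $v$. We call $Q(v)$ the \emph{norm} of $v$. If $c$ has image $v$ and degree $d=c\cdot h$, then
\begin{equation}\label{eq:Q}
Q(v)=\nu(c)+2d^2 .
\end{equation}
Reducing modulo $8$ shows that $d\equiv m\pmod2$.

\begin{defn}
The \emph{type} of $v\in W_2$ is $(m\bmod2,\ n\bmod4)$. We write $m(v)\in\zz/2\zz$ for its first entry.
\end{defn}

The type determines the norm modulo $8$, as in Table \ref{tab:types}. It also determines products modulo $4$:
\begin{equation}\label{eq:mod4}
v\cdot v'\equiv2mm'+nn'\pmod4 .
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
Type & $(0,0)$ & $(0,\pm1)$ & $(0,2)$ & $(1,0)$ & $(1,\pm1)$ & $(1,2)$\\ \hline
Norm modulo $8$ & 0&1&4&2&3&6\\
Norm of a short vector & 8&9&12&--&3&6\\
Least norm of a long vector &16&17&20&10&11&14
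\end{tabular}
\caption{Types and norms. The last two rows refer to Definition \ref{def:short}.}\label{tab:types}
\end{table}

Now let $X$ be a smooth invariant quartic over $k$. We may assume that $k$ is countable. If $p>0$ we lift the coefficients of $X$ to the Witt vectors. Comparison with $\cc$ and specialisation give $\Gamma$-equivariant inclusions
\[
P_0\subset\Pic(X),\qquad\Pic(X)\otimes\zz_2\subset H^2_{\text{\'et}}(X,\zz_2(1))\cong L_2 .
\]
The second one is primitive, by the Kummer sequence.

\begin{defn}
Let $R_X=\Pic(X)/P_0$. The norm $Q$ on $R_X$ is $-8$ times the square of the projection orthogonal to $P_0$.
\end{defn}

Since $|\Disc(P_0)|=2^9$, the lattice $P_0$ splits off at every odd prime. Thus $R_X$ is an integral lattice, positive definite by the Hodge index theorem, and $R_X\otimes\zz_2$ is primitive in $W_2$. In particular $R_X$ has rank at most six, its vectors have types, and $R_X/2R_X\subset W/2W$. Over $\cc$ it is a primitive sublattice of $W$ of rank at most four.

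\begin{lem}\label{lem:local}
Let $\ell$ be an odd prime and $G\subset R_X$ a primitive sublattice of rank $s$. Suppose that the radical of $G/\ell G$ has dimension greater than $6-s$. Then $\ell=p$, $R_X\otimes\zz_2=W_2$, and the odd part of $R_X^*/R_X$ is $(\zz/p\zz)^{2\sigma}$ for some $\sigma$.
\end{lem}

\begin{proof}
The hypothesis prevents $R_X\otimes\zz_\ell$ from being primitive in a unimodular lattice of rank six. So $\Pic(X)\otimes\zz_\ell$ is not primitive in a unimodular lattice of rank $22$. By $\ell$-adic cohomology this forces $\ell=p$. A K3 surface of finite height lifts to characteristic zero together with its Picard group \cite[Cor.~4.2]{LM}, so $X$ is supersingular. Then $\Pic(X)$ has rank $22$ and discriminant group $(\zz/p\zz)^{2\sigma}$ \cite{Art,MP}.
\end{proof}

\section{The Families and Lines}\label{sec:lines}

From now on $X$ is a smooth invariant quartic over $k$ and $R=R_X$. By Riemann--Roch, the lines and conics on $X$ correspond bijectively to the classes of square $-2$ and of degree $1$ and $2$ respectively.

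\begin{prop}\label{prop:curves}
The lattice $R$ has no vector of norm $1$, $2$ or $4$. The lines and conics on $X$ are the following, sorted by their image in $R$:
\begin{itemize}
\item one orbit of $16$ lines for each vector of norm $3$, and one orbit of $4$ lines for each vector of norm $6$;
\item $320$ conics for the zero vector, $24$ for each vector of norm $8$, $16$ for each vector of norm $9$, and $4$ for each vector of norm $12$ outside $2R$.
\end{itemize}
\end{prop}

\begin{proof}
Classes of degree $d$ over $v\in R$ exist exactly when $d\equiv m(v)\pmod2$. They form one coset of $\Lambda$, with $\nu=Q(v)-2d^2$. They are divisible exactly when $v=2v'$ and $d=2d'$, with $v'\in R$ and $d'\equiv m(v')$.

If $Q(v)=1$, or if $Q(v)=4$ and $v\notin 2R$, Lemma \ref{lem:count} gives a class of square $-2$ and degree $0$. This is impossible because $h$ is ample, so norms $1$ and $4$ do not occur. If $Q(v)=2$, take $c$ of degree $1$ over $v$. Then $\nu(c)=0$, so $4\mid j$, and $F=2\pr(c)=\frac18\sum_\gamma\gamma c$ lies in $L_2$, hence in $\Pic(X)$. It has square $0$ and degree $2$, so it is effective. But an effective divisor of degree two on $X$ is a smooth conic or a sum of two lines, and has negative square.

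The remaining claims follow from Lemma \ref{lem:count} with $d=1,2$.
\end{proof}

\begin{defn}\label{def:short}
A vector of $R$ is \emph{short} if its norm is $3$, $6$, $8$, $9$ or $12$, and \emph{long} if it is neither short nor zero. A \emph{line vector} is a vector of norm $3$ or $6$.
\end{defn}

\begin{lem}\label{lem:angles}
There is at most one pair $\pm v$ of norm $3$ in $R$, and it is orthogonal to all vectors of norm $6$. Two vectors $v\neq\pm v'$ of norm $6$ have $v\cdot v'=\pm2$.
\end{lem}

\begin{proof}
For line vectors $v\ne\pm v'$, both $v\pm v'$ have $m=0$, hence norm at least $8$. So $2|v\cdot v'|\le Q(v)+Q(v')-8$. Now use \eqref{eq:mod4}.
\end{proof}

We use the symmetric coordinates of \cite{BN,Ekl} on the parameter space:
\begin{align*}
u_1&=A-\tfrac12(C+D+E), & u_2&=A+\tfrac12(-C+D+E), & u_3&=A+\tfrac12(C-D+E),\\
u_4&=A+\tfrac12(C+D-E), & u_5&=-2A+\tfrac14B, & u_6&=-2A-\tfrac14B.
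\end{align*}
They identify $\pp^4$ with the hyperplane $\sum u_i=0$, and we write $X_u$ for the quartic with parameter $u$. Commutators of lifts to $\mathrm{GL}_4$ give $\Gamma$ a symplectic form. The normaliser of $\Gamma$ acts on $\Gamma$ through $\mathrm{Sp}_4(\ff_2)\cong S_6$, and on $\pp^4$ by permuting the $u_i$ \cite[\S2]{Ekl}. This holds over $k$, since the generators in \cite[\S3]{Bou} are defined over $\zz[i,\frac12]$.

Let $e_j$ denote the elementary symmetric functions. If $A=0$ then $X_u$ is singular, so a smooth $X_u$ has $u_i\ne-u_j$ for all $i\neq j$. Over $\cc$, these conditions together with $e_3(u)\neq0$ are equivalent to smoothness \cite[Prop.~2.1]{Ekl}.

\begin{defn}
The \emph{Nieto quintic} $N_5$ is given by $e_5(u)=0$. Let $\mathcal Q\subset\zz^6$ be the set of the twenty permutations of $q_0=(1,1,1,-1,-1,-1)$. Each of the ten pairs $\pm q$ defines a \emph{cone} $\sum q_iu_i^2=0$. We put
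\[
\mathcal Q(u)=\Bigl\{q\in\mathcal Q:\sum q_iu_i^2=0\Bigr\},\qquad\kappa=\tfrac12\#\mathcal Q(u),
\]
and we let $\varepsilon=1$ if $u\in N_5$ and $\varepsilon=0$ otherwise.
\end{defn}

These are the tangent cones to $N_5$ at its ten nodes $q$. For $q\in\mathcal Q$, the quartic $X_q$ is the double of a smooth quadric, called a \emph{fundamental quadric}.

\begin{prop}[{Barth--Nieto \cite[\S\S7--8]{BN}}]\label{prop:BN}
A smooth complex invariant quartic $X_u$ contains a line if and only if $u$ lies on $N_5$ or on one of the ten cones.
\end{prop}

\begin{lem}\label{lem:cones}
For $X=X_u$, the pairs $\pm v$ of norm $6$ in $R$ correspond bijectively to the pairs $\pm q$ in $\mathcal Q(u)$.
\end{lem}

\begin{proof}
The lines over vectors of norm $6$ are those whose stabiliser is a plane $H\subset\Gamma$. If $H$ were isotropic, we could take it to be the diagonal subgroup. The line would then be a coordinate line, whose stabiliser has order $8$. So $H$ is not isotropic, and $k^4=k^2\otimes k^2$ with $H$ and $H^\perp$ acting irreducibly on the two factors. The lines invariant under $H$ and under $H^\perp$ form the two rulings of a quadric. The ten pairs $\{H,H^\perp\}$ give the ten fundamental quadrics in this way.

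By symmetry, consider the quadric $xy=zw$, for which $q=(1,1,-1,-1,1,-1)$. Substituting $(x,y,z,w)=(s_0t_0,s_1t_1,s_0t_1,s_1t_0)$ in \eqref{eq:family} gives
\[
\begin{pmatrix}s_0^4+s_1^4&s_0^2s_1^2\end{pmatrix}
\begin{pmatrix}A&D\\E&B+2C\end{pmatrix}
\begin{pmatrix}t_0^4+t_1^4\\t_0^2t_1^2\end{pmatrix}=0 .
\]
This curve contains a line exactly when the determinant $AB+2AC-DE=-\frac12\sum q_iu_i^2$ vanishes. In that case it consists of between one and four lines of each ruling. By Proposition \ref{prop:curves} it is then one orbit of four lines in each ruling. The eight lines add up to $2h$, so the two orbits lie over opposite vectors.
\end{proof}

Suppose that $\kappa\geq1$, and permute the coordinates so that $q_0\in\mathcal Q(u)$. Up to sign, the other elements of $\mathcal Q$ are the vectors $q_{ij}$, $i\le3<j$, obtained from $q_0$ by exchanging the entries $i$ and $j$. We have $q_{ij}\in\mathcal Q(u)$ exactly when $u_i^2=u_j^2$, that is, when $u_i=u_j$. Regard these pairs $ij$ as the edges of a bipartite graph. Then $q_0\cdot q_{ij}=2$, while two different edges have product $2$ if they meet and $-2$ if they are disjoint.

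If there are two disjoint edges, the equation of the cone of $q_0$ shows that $(u_4,u_5,u_6)$ is a permutation of $(u_1,u_2,u_3)$. Otherwise the edges form a star. So $\mathcal Q(u)$ is either empty (\emph{pattern} $0$) or has one of the following \emph{patterns}, labelled by $\kappa$.
\begin{center}
\begin{tabular}{l|ccccccc}
Pattern&$1$&$2$&$3$&$4$&$4'$&$6$&$10$\\ \hline
Edges&none&$K_{1,1}$&$K_{1,2}$&$3K_{1,1}$&$K_{1,3}$&$K_{2,2}\sqcup K_{1,1}$&$K_{3,3}$\\
Rank of $\mathcal Q(u)$&1&2&3&3&4&4&5
\end{tabular}
\end{center}
The last three patterns determine $u$ up to $S_6$.
\begin{itemize}
\item Pattern $4'$ means that $p\neq3$ and $u=(1,-2+\sqrt{-3},-2-\sqrt{-3},1,1,1)$. This is the surface $Y$ of \cite{Bou}. Here $e_5=24$, so $\varepsilon=0$.
\item Pattern $6$ means that $p\ne3$ and $u=(1,1,-2,1,1,-2)$. This is $F_4$. Here $e_5=12$, so $\varepsilon=0$.
\item Pattern $10$ means that $p=3$ and $u=(1,1,1,1,1,1)$. This is again $F_4$, and $\varepsilon=1$.
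\end{itemize}

\begin{lem}\label{lem:gram}
The vectors of norm $6$ in $R$ can be labelled $v_q$, $q\in\mathcal Q(u)$, so that $v_q\cdot v_{q'}=q\cdot q'$.
\end{lem}

\begin{proof}
Take lines $l,l'$ on different fundamental quadrics, with stabilisers $H,H'$ and images $v,v'$. The mean of $l\cdot\gamma l'$ over $\gamma\in\Gamma$ is $\pr(l)\cdot\pr(l')=(2-v\cdot v')/8$. If $H+H'=\Gamma$, then $l\cdot\gamma l'$ is independent of $\gamma$. The mean is then an integer, so $v\cdot v'=2$. Since $H$ is not isotropic, it is complementary to at least one of $H'$ and $H'^\perp$. Hence $v\cdot v'$ depends only on $H$ and $H'$, and not on $u$ or $k$.

It follows that the sign of $(v\cdot v')(v'\cdot v'')(v''\cdot v)$ depends only on the $S_6$-orbit of the corresponding triple of cones. There are two orbits, represented by $q_0$ with two meeting edges and by $q_0$ with two disjoint edges. We find their signs from two complex examples.

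The smooth quartic with $u=(6,-2,-9,6,6,-7)$ has pattern $3$. If its sign were negative, we could make all three products equal to $-2$, and $v+v'+v''$ would give a fourth pair of norm $6$. So the first orbit is positive. If the second were positive too, then $F_4$ would have six vectors of norm $6$ with all products equal to $2$. Such vectors are independent, whereas $R$ has rank at most four. So the signs agree with those of the triples in $\mathcal Q$. It remains to choose $v_{q_0}$, and then each $v_{q_{ij}}$ so that $v_{q_0}\cdot v_{q_{ij}}=2$.
\end{proof}

\begin{lem}\label{lem:nieto}
For $X=X_u$, the lattice $R$ contains a vector of norm $3$ if and only if $u\in N_5$.
\end{lem}

\begin{proof}
Let $\mathcal U\subset\pp^4_{\zz[1/2]}$ parameterise the smooth invariant quartics, and let $\mathcal I\to\mathcal U$ be the scheme of lines on them. It is finite and unramified, as the lines have normal bundle $\mathcal O(-2)$. So the lines with trivial stabiliser form an open and closed subscheme. Let $\mathcal Z\subset\mathcal U$ be its image. We must show that $\mathcal Z=N_5\cap\mathcal U$ as sets. Locally $\mathcal I$ is defined by five equations in the product of $\mathcal U$ with the Grassmannian of lines, so every component of $\mathcal Z$ has codimension at most one.

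Over $\cc$, Proposition \ref{prop:BN} and Lemma \ref{lem:cones} show that $\mathcal Z$ and $N_5$ have the same components, apart possibly from cones. No cone lies in $N_5$, because $F_4$ does not. No cone lies in $\mathcal Z$ either: on $F_4$ the vectors of norm $6$ already have rank four, so Lemma \ref{lem:angles} leaves no room for a vector of norm $3$. Thus the two sets agree in characteristic zero.

It remains to see that neither set contains a whole fibre $\mathcal U_{\ff_p}$, for then each is the closure of its part in characteristic zero. This is clear for $N_5$. If $\mathcal Z$ contained a fibre, every invariant quartic over $\overline\ff_p$, smooth or not, would contain a line. But the Kummer quartic of the Jacobian $(J,\Theta)$ of a genus two curve has an equation \eqref{eq:family} in any odd characteristic \cite{GD}, and it contains no line. Indeed, a line would come from a curve $\Theta'\subset J$ with $\Theta\cdot\Theta'=1$. By the Hodge index theorem $\Theta'$ would be elliptic, and $\Theta$ would map with degree one onto the elliptic quotient of $J$ that it defines.
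\end{proof}

Proposition \ref{prop:curves} and Lemmas \ref{lem:angles}, \ref{lem:cones}, \ref{lem:gram} and \ref{lem:nieto} together give the following.

\begin{prop}\label{prop:lines}
A smooth $X_u$ contains exactly $8\kappa+32\varepsilon$ lines. Its line vectors span a sublattice $R^0\cong\zz\mathcal Q(u)\oplus\la3^{\oplus\varepsilon}$ of $R$, where $\zz\mathcal Q(u)\subset\zz^6$ has the standard form.
\end{prop}

\section{The Picard Group}\label{sec:picard}

The main step is the next proposition, whose proof takes up the first three subsections.

\begin{prop}\label{prop:primitive}
The short vectors of $R$ span a primitive sublattice.
\end{prop}

Let $S'$ be the primitive closure of their span. Choose independent short vectors $v_1,\dots,v_r$ whose span $S$ has the least possible finite index in $S'$. We will prove that $S=S'$. Note that $r\le6$, and that
\begin{equation}\label{eq:star}
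\text{a vector }\textstyle\sum\alpha_iv_i\in S'\text{ with }0<|\alpha_i|<1\text{ for some }i\text{ is long.}
\end{equation}
Otherwise we could exchange it for $v_i$ and lower the index. We use Table \ref{tab:types} and \eqref{eq:mod4} freely.

\subsection{Odd primes}

\begin{lem}\label{lem:odd}
The index $[S':S]$ is a power of $2$.
\end{lem}

\begin{proof}
Suppose that $x\in S'$ has odd prime order $\ell$ modulo $S$. We may assume that $x=\sum_{i=1}^s\alpha_iv_i$ with $0<\alpha_i<1$. Define a random vector $z=\sum_{i=1}^s\beta_iv_i\in S'$ as follows. Choose $j$ uniformly from $1,\dots,\ell-1$, and let $\theta_i$ be the fractional part of $j\alpha_i$. Then, independently for each $i$, let $\beta_i=\theta_i$ with probability $1-\theta_i$, and $\beta_i=\theta_i-1$ otherwise. Every value of $z$ is long by \eqref{eq:star}. For fixed $j$, the coefficient $\beta_i$ has mean $0$ and variance $\theta_i(1-\theta_i)$. So the mean of $Q(z)$ is
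\begin{equation}\label{eq:mean}
\mu=\frac{\ell+1}{6\ell}\sum_{i=1}^sQ(v_i).
\end{equation}

Suppose first that none of $v_1,\dots,v_s$ is a line vector. Then $m(z)=0$, so $Q(z)\ge16$, while $\mu\le\frac29\cdot72=16$. Hence all $v_i$ have norm $12$ and all values of $z$ have norm $16$. But two values that differ by $v_1$ cannot both have type $(0,0)$.

So we may assume that $v_1$ is a line vector, and then $\sum Q(v_i)\le66$. We have $s\ge2$ because $x$ is long. Therefore $z\pm v_1$ is long for every value $z$. We claim that
\begin{equation}\label{eq:eleven}
Q(z)\ge14,\qquad\text{or}\qquad Q(z)=11\ \text{ and }\ Q(z\pm v_1)=17 .
\end{equation}
Indeed, if $Q(z)$ is $10$ or $11$, then $m(z\pm v_1)=0$, so $2|z\cdot v_1|\le Q(z)+Q(v_1)-16$. This forces $Q(v_1)=6$ and $z\cdot v_1=0$. For $Q(z)=10$ that contradicts \eqref{eq:mod4}.

Let $\ell=3$. Changing signs of the $v_i$, we may take $x=\frac13\sum_{i=1}^s v_i$. Expanding the norms gives Watson's identity \cite{Wat}
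\[
(6-s)\,Q(x)+\sum_{i=1}^sQ(x-v_i)=\sum_{i=1}^sQ(v_i).
\]
The left side is at least $66$ and the right side at most $66$. So $Q(v_2)=12$ and $Q(x-v_1)=Q(x-v_2)=11$. This is impossible, as $m(v_1)\neq m(v_2)$.

Let $\ell\ge5$. Then $\mu\le66/5<14$, so some value of $z$ has norm $11$. Hence one of $v_1,\dots,v_s$ has odd norm, and $\sum Q(v_i)\le63$. If all choices except $\beta_1$ are fixed, then by \eqref{eq:eleven} the mean of $Q(z)$ is at least $11+6\min(\theta_1,1-\theta_1)$. Averaging over $j$ gives
\[
11+6\,\frac{\ell+1}{4\ell}\le\mu\le63\,\frac{\ell+1}{6\ell}.
\]
This says that $11\ell\le9(\ell+1)$, which is false.
\end{proof}

\subsection{The prime two}

Suppose that $S\ne S'$. After renumbering, $v_1+\dots+v_s\in2R$ for some $s\geq1$. Among all choices of $v_1,\dots,v_r$ of least index, take one for which $s$ is least. From here on we consider only $v_1,\dots,v_s$. Minimality has two consequences.
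\begin{itemize}
\item The only relation among the $v_i$ in $R/2R\subset W/2W$ is that their sum is zero.
\item No $v_i\pm v_j$ with $i\ne j$ is short. Otherwise we could exchange it for $v_i$ and shorten the relation.
\end{itemize}
We call the $2^s$ vectors $z=\frac12\sum\pm v_i$ \emph{half-sums}. They are long, and their mean norm is $\frac14\sum Q(v_i)$. In particular $s\ge4$.

Let $V\cong\ff_2^4$ be the subspace of $W/2W$ where $m$ and $n$ are even. Let $\omega$ be the symplectic form on $V$ associated with the quadratic form $\psi=a_1b_1+a_2b_2$. For vectors whose classes lie in $V$ we have
\begin{equation}\label{eq:mod8}
v\cdot v'\equiv4\,\omega(v,v')+nn'\pmod8 .
\end{equation}

\begin{lem}\label{lem:two}
The half-sums have $m=1$, and one of the following holds.
\begin{itemize}
\item[\rm(a)] $s=4$, and the $v_i$ are pairwise orthogonal of norms $8,12,12,12$.
\item[\rm(b)] $s=5$, and the $v_i$ have Gram matrix $\la{12}\oplus(12I_4+4J)$, where $J$ is a symmetric integer matrix with $J^2=2I_4$.
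\end{itemize}
\end{lem}

\begin{proof}
The number of line vectors among the $v_i$ is even. By Lemma \ref{lem:angles}, two of them would have a sum or difference of norm $8$ or $9$, so there are none. Thus each $v_i$ has norm $8$, $9$ or $12$, and an even number of them have norm $9$. From $Q(v_i\pm v_j)\ge16$ and \eqref{eq:mod4} we see that a vector of norm $8$ is orthogonal to all the others, two of norm $9$ have product $\pm1$, and two of norm $12$ have product $0$ or $\pm4$.

Changing the sign of $v_i$ changes a half-sum by $\pm v_i$. So all half-sums have the same $m$, and there are three cases.

\emph{Case 1: $m=0$.} The mean norm is at least $16$, so $s=6$. The $v_i$ span a space of dimension five modulo $2$, so they do not all lie in $V$, and at least two have norm $9$. The mean norm is therefore at most $33/2$. Half of the half-sums have odd norm, hence norm at least $17$. So all the others have norm $16$, and four of the $v_i$ have norm $12$. Changing the sign of one of these four turns type $(0,0)$ into type $(0,2)$, a contradiction.

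\emph{Case 2: $m=1$, and the set $Z$ of half-sums of even norm is not empty.} For $z\in Z$ we have $Q(z)\equiv8\psi(z)+2+n^2\pmod{16}$. As $z$ is long, its norm is at least $10$ or $14$ when $\psi(z)=1$, and at least $18$ or $22$ when $\psi(z)=0$. The larger value in each pair applies when $n\equiv2\pmod4$. Let $\chi=1$ if some $v_i$ has norm $12$, and $\chi=0$ otherwise. If $\chi=1$, then $n\equiv2\pmod 4$ on half of $Z$. So the mean norm $\mu$ on $Z$ satisfies
\[
\mu\ge10+8\pi+2\chi,
\]
where $\pi$ is the proportion of $Z$ on which $\psi=0$.

Modulo $2$, the set $Z$ is equidistributed over an affine subspace of $\{m\text{ odd},\ n\text{ even}\}\cong\ff_2^4$. This subspace has dimension $s-1$ if no $v_i$ has norm $9$, and $s-2$ otherwise. The six points of $\ff_2^4$ with $\psi=1$ are the non-zero points of two complementary planes, so their fifteen differences are distinct. An affine subspace of dimension $2$, $3$, $4$ therefore contains at most $3$, $4$, $6$ of them. This gives $\pi\ge\frac14$, $\frac12$, $\frac58$ respectively.

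If no $v_i$ has norm $9$, then $s\le5$ and $\mu\ge14+2\chi$. This contradicts $\mu=\frac14\sum Q(v_i)\le10+5\chi$.

Otherwise $\mu\ge12+2\chi$, $14+2\chi$, $15+2\chi$ for $s=4,5,6$. The set $Z$ is obtained by prescribing the product of the signs of the vectors of norm $9$. So $\mu=\frac14\sum Q(v_i)$ if there are at least four of them, and $\mu=\frac14(\sum Q(v_i)\pm2)$ if there are two. For $\chi=0$ this gives $\mu\le(9s+2)/4$, which is too small. For $\chi=1$ it gives $\mu\le3s-1$, which is too small unless $s=6$ and equality holds. In that case, after renumbering, the elements of $Z$ are $\frac12(\pm v\pm v_3\pm\dots\pm v_6)$, where $v=v_1\pm v_2$ has norm $20$ and $v_3,\dots,v_6$ have norm $12$. All five summands have $n\equiv2\pmod4$. So the elements of $Z$ have odd $n$, hence odd norm, a contradiction.

\emph{Case 3: all half-sums have type $(1,\pm1)$.} No $v_i$ has norm $9$, so all lie in $V$ and $s\le5$. An odd number of them have norm $12$. If $s=4$, the mean norm is at most $11$. So the norms are $8,12,12,12$ and every half-sum has norm $11$, which forces orthogonality. This is (a).

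If $s=5$, the $v_i$ are non-zero in $V$ and span it, so none of them is $\omega$-orthogonal to all the others. By \eqref{eq:mod8}, all five have norm $12$, and each is orthogonal in $R$ to at least one other. Join $v_i$ to $v_j$ when $v_i\cdot v_j=\pm4$. Since $z\cdot v_i\equiv2\pmod4$ for a half-sum $z$, every vertex has even degree, hence degree $0$ or $2$. So the edges form at most one cycle. Finally
\[
Q(z)=15+2\sum_{\text{edges}}\pm1\equiv3\pmod 8,
\]
so there is a cycle of length four, with an odd number of negative products along it. Its signed adjacency matrix $J$ satisfies $J^2=2I_4$. This is (b).
\end{proof}

\subsection{The two remaining configurations}

\begin{proof}[Proof of Proposition \ref{prop:primitive}]
We have to exclude (a) and (b). Let $G_0$ be the span of $v_1,\dots,v_s$ and $G$ its primitive closure in $R$. The group $G/G_0$ is a $2$-group with a single element of order two. That element has $m=1$, so it is not divisible by $2$. Hence $[G:G_0]=2$. We obtain the following data, where $d$ is the dimension of the radical of $G/\ell G$:
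\[
\text{(a)}\ \ \Disc(G)=2^7\cdot3^3,\ \ell=3,\ d=3;\qquad\quad
\text{(b)}\ \ \Disc(G)=2^8\cdot3\cdot7^2,\ \ell=7,\ d=2 .
\]
For (b), note that modulo $7$ the matrix $J$ is diagonalisable with eigenvalues $3,3,-3,-3$. In both cases $s+d=7$, so Lemma \ref{lem:local} applies. This already finishes the proof unless $X$ is supersingular and $p=\ell$.

Let $G'$ consist of the vectors of $R$ that are orthogonal to $G$ and have type $(0,0)$. We compute $\Disc(G')$ one prime at a time. At primes other than $2$ and $p$ the lattice $R$ is unimodular, so $\Disc(G')$ and $\Disc(G)$ have the same valuation.

At $2$, the vectors of type $(0,0)$ form $4W_2^*$. So $G'_2$ is $4$ times the dual of the projection of $W_2$ orthogonal to $G$. Hence $\ord_2\Disc(G')=4(6-s)+\ord_2\Disc(G)-9$, which is $6$ in case (a) and $3$ in case (b).

At $p$, let $\tau$ be the dimension of the intersection of $G/pG$ with the radical of $R/pR$. The cokernel of $R_p\to G_p^*$ is a quotient of $R_p^*/R_p$, so it is killed by $p$, and thus has order $p^\tau$. Therefore $G_p\oplus G'_p$ has index $p^{d-\tau}$ in $R_p$, and
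\[
\ord_p\Disc(G')=2\sigma+d-2\tau .
\]
The non-degenerate quotient of $R/pR$ has dimension $6-2\sigma$. The image of $G$ in it has dimension $s-\tau$ and a radical of dimension $d-\tau$. So $7-2\tau\le6-2\sigma$, that is, $\tau\ge\sigma+1$. Thus $\ord_p\Disc(G')$ is at most $d-2$ and has the parity of $d$. It therefore equals $d-2$.

In case (b) we find that $G'=\zz y$ with $Q(y)=24$. Let $v_1$ generate the summand $\la{12}$. The lattice spanned by $v_2,\dots,v_5$ is unimodular at $3$, hence so is its orthogonal complement in $R_3$. This complement contains $\zz_3v_1\oplus\zz_3y$ with index $3$. As $v_1/3$ and $y/3$ have non-integral norm, one of $(v_1\pm y)/3$ lies in $R$. It has norm $4$, contrary to Proposition \ref{prop:curves}.

In case (a), $G'\la{\frac14}$ is an even positive definite binary lattice of discriminant $12$. So $G'$ is $\la8\oplus\la{24}$ or $A_2\la8$. Let $v_1$ be the vector of norm $8$. The $v_i$ span a hyperplane of $V$, and by \eqref{eq:mod8} its $\omega$-orthogonal line contains the classes of $v_1$ and of all elements of $G'$. So every element of $G'$ is congruent to $0$ or $v_1$ modulo $2R$. If $y\in G'$ has norm $8$, then $R$ contains $y/2$ or $(y+v_1)/2$, of norm $2$ or $4$. If $G'\cong A_2\la8$, take three vectors of norm $16$ with sum zero. One of them lies in $2R$, and its half has norm $4$. Each outcome contradicts Proposition \ref{prop:curves}.
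\end{proof}

\subsection{The twelve strata}

In this subsection and the next, $k=\cc$. A \emph{stratum} is a non-empty set consisting of all $u$ with $X_u$ smooth and with given $\mathcal Q(u)$ and $\varepsilon$. In Table \ref{tab:strata} we abbreviate $\mathbf D=D_8\la{-1}$ and $\mathbf E=E_8\la{-1}$, and the names in the upper half are those of \cite{Bou}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c|l|r}
Name&Pattern&$\varepsilon$&Lines&Conics&Rank&Picard lattice&Disc\\ \hline
$\mathcal X$&0&0&0&320&16&$P_0$&$-512$\\
$\mathcal X_{C,D,E}$&1&0&8&320&17&$\la{24}\oplus\mathbf D^{\oplus2}$&$384$\\
$\mathcal X_{C,D}$&2&0&16&368&18&$\la8\oplus\la{-8}\oplus\mathbf D\oplus\mathbf E$&$-256$\\
$\mathcal X_B$&3&0&24&464&19&$U\la2\oplus\la{-40}\oplus\mathbf E^{\oplus2}$&$160$\\
$\mathcal X_C$&4&0&32&464&19&$U\la4\oplus\la{-8}\oplus\mathbf E^{\oplus2}$&$128$\\
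$Y$&$4'$&0&32&608&20&$U\oplus\la{-4}\oplus\la{-24}\oplus\mathbf E^{\oplus2}$&$-96$\\
$F_4$&6&0&48&656&20&$U\oplus\la{-8}^{\oplus2}\oplus\mathbf E^{\oplus2}$&$-64$\\ \hline
$\mathcal N_0$&0&1&32&320&17&$\la{12}\oplus\mathbf D^{\oplus2}$&$192$\\
$\mathcal N_1$&1&1&40&384&18&$U\la6\oplus\mathbf D\oplus\mathbf E$&$-144$\\
$\mathcal N_2$&2&1&48&496&19&$U\la2\oplus\la{-24}\oplus\mathbf E^{\oplus2}$&$96$\\
$\mathcal N_3$&3&1&56&656&20&$U\oplus\left(\begin{smallmatrix}-4&2\\2&-16\end{smallmatrix}\right)\oplus\mathbf E^{\oplus2}$&$-60$\\
$\mathcal N_4$&4&1&64&720&20&$U\oplus A_2\la{-4}\oplus\mathbf E^{\oplus2}$&$-48$
\end{tabular}
\caption{Very general members of the strata.}\label{tab:strata}
\end{table}

\begin{prop}\label{prop:strata}
Up to $S_6$, the strata are the twelve in Table \ref{tab:strata}. A very general member of any component of a stratum has $R=R^0$ and the invariants shown. The dimension of the component is $20$ minus the Picard rank.
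\end{prop}

\begin{proof}
\emph{Dimensions.} Let $F$ be the equation of $X$. If an invariant quartic form lies in the Jacobian ideal of $F$, it equals $\eta F$ for some $\eta\in\mathfrak{gl}_4$. Averaging over $\Gamma$ makes $\eta$ a scalar. So the period map from our family to the four dimensional period domain of $T$ is a local isomorphism. Hence the locus where $R$ has rank at least $j$ is locally a countable union of submanifolds of dimension $4-j$.

Let $r$ now denote the rank of $R^0$. By Proposition \ref{prop:lines}, a stratum is open in a set defined by $r$ equations. Its components therefore have dimension $4-r$, and $R$ has rank $r$ at a very general point. Take $r\le4$ independent line vectors. Rounding coordinates at random, as in \eqref{eq:mean}, shows that each coset of $R^0$ in $R$ has a vector of norm at most $\frac14\cdot4\cdot6=6$. Such a vector lies in $R^0$. So $R=R^0$.

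\emph{Existence.} By Section \ref{sec:lines}, only the twelve rows are possible, and $Y$ and $F_4$ occur. The points
\[
(2,\beta,\bar\beta,2,2,-1),\quad\beta^2+5\beta+10=0,\qquad\text{and}\qquad(1,\zeta,\zeta^2,1,\zeta,\zeta^2),\quad\zeta^2+\zeta+1=0,
\]
give smooth quartics in $\mathcal N_3$ and $\mathcal N_4$. For any other row, the $r$ equations can be chosen to vanish at one of these two points. Their zero set has dimension at least $4-r$ there, so it is not covered by the strata with larger $r$. Thus all rows occur.

\emph{Conics.} The entries of a vector in $\zz\mathcal Q(u)$ have equal parity and sum zero. So none has norm $12$, and those of norm $8$ have two non-zero entries $2,-2$. One checks that such a vector belongs to $\zz\mathcal Q(u)$ exactly when these entries lie in one component of the graph. Their number $b$ is $0,0,2,6,6,12,14$ for the patterns $0,1,2,3,4,4',6$. There are $4\kappa\varepsilon$ vectors of norm $9$ in $R^0$, and those of norm $12$ lie in $2R^0$. By Proposition \ref{prop:curves} there are $320+24b+64\kappa\varepsilon$ conics.

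\emph{Lattices.} Let $r\geq 1$. Regard $T\la{\frac12}$ as the orthogonal complement in $U^{\oplus4}$ of a primitive sublattice $\zz f\oplus\zz g$ with $f^2=2$ and $g^2=4$. Then $W=U^{\oplus4}/(\zz f\oplus\zz g)$. A vector $v$ of type $(m,n)$ has a lift $\tilde v$ with $\tilde v\cdot f=m$ and $\tilde v\cdot g=n$, and
\[
4\,\tilde v\cdot\tilde v'=2mm'+nn'-v\cdot v'.
\]
If $\tilde R$ is the preimage of $R$ and $T_X$ the transcendental lattice, then $T_X\la{\frac12}=\tilde R^\perp$.

Take a basis $v_1,\dots,v_r$ of $R$ consisting of the vector of norm $3$ and type $(1,1)$ if $\varepsilon=1$, then $v_{q_0}$ if $\kappa\ge1$, then some of the $v_{q_{ij}}$. For pattern $4$ use two disjoint edges, for pattern $6$ a path of three edges, and otherwise all edges. Lift the vectors of norm $6$ with $(m,n)=(1,2)$. Then $\tilde R=U\oplus\Pi$, where $U$ is spanned by $f$ and $\tilde v_1$, and $\Pi$ has the basis
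\[
g'=g-(2-\varepsilon)(f-2\tilde v_1),\qquad w_i=\tilde v_i+\tilde v_1-f\quad(2\le i\le r).
\]
The pair $(g'^2,\,g'\cdot w_i)$ is $(12,4)$ if $\varepsilon=0$, and $(6,3)$ if $\varepsilon=1$. Moreover $w_i^2=0$ and $w_i\cdot w_j=1$, except that one product equals $2$ in the patterns $4$ and $6$. Elementary changes of basis give the following lattices $\Pi$, in the order of the table:
\begin{align*}
\varepsilon=0:&\quad\la{12},\ \ \la4\oplus\la{-4},\ \ U\oplus\la{-20},\ \ U\la2\oplus\la{-4},\ \ U\oplus\la{-2}\oplus\la{-12},\ \ U\oplus\la{-4}^{\oplus2};\\
\varepsilon=1:&\quad\la6,\ \ U\la3,\ \ U\oplus\la{-12},\ \ U\oplus\left(\begin{smallmatrix}-2&1\\1&-8\end{smallmatrix}\right),\ \ U\oplus A_2\la{-2}.
\end{align*}

The lattice $\tilde R^\perp$ has signature $(2,4-r)$ and the discriminant form of $\Pi\la{-1}$. For $r\le3$ it follows that $T_X$ is in the genus of $\Pi\la{-2}\oplus U\la2^{\oplus(3-r)}$. As $U\la2$ and $\mathbf D$ have the same discriminant form, Nikulin's uniqueness theorem gives
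\[
\Pic(X)\cong\Pi\la2\oplus\mathbf D^{\oplus(3-r)}\oplus\mathbf E^{\oplus(r-1)} .
\]
For $r=4$ write $\Pi=U\oplus\Pi'$. Then $T_X$ is in the genus of $\Pi'\la{-2}$, and $\Pic(X)\cong U\oplus\Pi'\la2\oplus\mathbf E^{\oplus2}$.
\end{proof}

\subsection{The lattices that occur}

\begin{lem}\label{lem:heis}
A smooth complex quartic on which $(\zz/2\zz)^4$ acts faithfully by symplectic projective automorphisms is projectively equivalent to an invariant quartic.
\end{lem}

\begin{proof}
A symplectic involution has finitely many fixed points, so it is not induced by a reflection of $\pp^3$. Its lifts to $\mathrm{GL}_4$ therefore have trace zero. By the orthogonality relations the projective representation is irreducible, and by the uniqueness of the Heisenberg representation the group is conjugate to $\Gamma$. The four generators of $\Gamma$ have determinant $1$. So, by the residue formula for the $2$-form, they act symplectically only if they fix the equation.
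\end{proof}

\begin{prop}\label{prop:occur}
Let $R\subset W$ be a primitive positive definite sublattice with no vector of norm $1$, $2$ or $4$. Then its preimage $P\subset L$ is the Picard lattice of a smooth invariant quartic, with hyperplane class $h$.
\end{prop}

\begin{proof}
By the surjectivity of the period map there is a marked K3 surface $X$ with $\Pic(X)=P$. Since $P_0$ is the Picard lattice of a smooth quartic, it has no class $c$ with $(c^2,c\cdot h)$ equal to $(-2,0)$, $(0,1)$ or $(0,2)$. Suppose that $P$ has such a class, with image $v\neq0$.

In the first case Lemma \ref{lem:count} gives $Q(v)\in\{1,4\}$. In the other two, $\nu(c)\le0$ because $\Lambda$ is negative definite, with equality only if $c\in M$. By \eqref{eq:Q}, degree $1$ forces $Q(v)=2$. Degree $2$ forces $Q(v)=8$ and $c\in M$. Then $c$ is divisible, and $v/2\in R$ has norm $2$. So no such class exists.

After changing the sign of the marking if necessary, $h$ is therefore ample, and it is very ample by \cite{SD}. The group $\Gamma$ fixes $h$ and the period. By the Torelli theorem it acts on $X$ by symplectic projective automorphisms, and Lemma \ref{lem:heis} applies.
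\end{proof}

We can now state the main result in full.

\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p\ne2$, and let $X=X_u$ be a smooth quartic \eqref{eq:family} over $k$.
\begin{enumerate}
\item The lines and conics on $X$ generate a primitive sublattice of $\Pic(X)$.
\item $X$ contains exactly $8\kappa+32\varepsilon$ lines. Its pattern and $\varepsilon$ are those of a row of Table \ref{tab:strata}, unless $p=3$ and $X$ is the Fermat quartic, which has $\kappa=10$ and $\varepsilon=1$.
\item If $k=\cc$, all twelve rows occur. A very general member of any component of a stratum has the number of conics and the Picard lattice given in Table \ref{tab:strata}, and that lattice is generated by lines and conics.
\item If $k=\cc$, the polarised Picard lattices of smooth invariant quartics are, up to isometry, exactly the pairs $(P,h)$ in which $P\subset L$ is the preimage of a primitive positive definite sublattice of $W$ with no vector of norm $1$, $2$ or $4$.
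\end{enumerate}
\end{thm}

\begin{proof}
The group generated by lines and conics contains $P_0$, because the $320$ conics over $0\in R_X$ generate $P_0$. By Proposition \ref{prop:curves} its image in $R_X$ is the span of the short vectors, since a vector of norm $12$ in $2R_X$ is twice a line vector. So (1) follows from Proposition \ref{prop:primitive}. Part (2) is Proposition \ref{prop:lines} together with the list of patterns in Section \ref{sec:lines}. Part (3) is Proposition \ref{prop:strata}. Part (4) follows from Propositions \ref{prop:curves} and \ref{prop:occur}.
\end{proof}

\begin{rem*}
One cannot replace the primitive sublattice in (1) by $\Pic(X)$ itself. Apply (4) to the span of a vector of norm $10$. This gives smooth invariant quartics of Picard rank $17$ with no lines, whose only conics are the $320$ that generate $P_0$.
\end{rem*}

\begin{thebibliography}{Nik80b}
\bibitem[Art74]{Art} M.~Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.
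\bibitem[BN94]{BN} W.~Barth and I.~Nieto, \emph{Abelian surfaces of type $(1,3)$ and quartic surfaces with $16$ skew lines}, J. Algebraic Geom. \textbf{3} (1994), 173--222.
\bibitem[Bou18]{Bou} F.~Bouyer, \emph{The Picard group of various families of $(\zz/2\zz)^4$-invariant quartic K3 surfaces}, Acta Arith. \textbf{186} (2018), 61--86; arXiv:1511.01781.
\bibitem[Deg21]{Deg} A.~Degtyarev, \emph{Conics in Kummer quartics}, arXiv:2108.11181.
\bibitem[DIS17]{DIS} A.~Degtyarev, I.~Itenberg and A.~S.~Sert\"oz, \emph{Lines on quartic surfaces}, Math. Ann. \textbf{368} (2017), 753--809.
\bibitem[Ekl18]{Ekl} D.~Eklund, \emph{Curves on Heisenberg invariant quartic surfaces in projective $3$-space}, Eur. J. Math. \textbf{4} (2018); arXiv:1010.4058.
\bibitem[GD94]{GD} M.~R.~Gonzalez-Dorrego, \emph{$(16,6)$ configurations and geometry of Kummer surfaces in $\pp^3$}, Mem. Amer. Math. Soc. \textbf{107} (1994), no.~512.
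\bibitem[GHS09]{GHS} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009), 463--478.
\bibitem[GS16]{GS} A.~Garbagnati and A.~Sarti, \emph{Kummer surfaces and K3 surfaces with $(\zz/2\zz)^4$ symplectic action}, Rocky Mountain J. Math. \textbf{46} (2016); arXiv:1305.3514.
\bibitem[Huy16]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem[LM18]{LM} M.~Lieblich and D.~Maulik, \emph{A note on the cone conjecture for K3 surfaces in positive characteristic}, Math. Res. Lett. \textbf{25} (2018); arXiv:1102.3377.
\bibitem[MP15]{MP} K.~Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. \textbf{201} (2015), 625--668.
\bibitem[Nik80a]{Nik1} V.~V.~Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. \textbf{38} (1980), 71--135.
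\bibitem[Nik80b]{Nik2} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.
\bibitem[SD74]{SD} B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.
\bibitem[Wat71]{Wat} G.~L.~Watson, \emph{On the minimum points of a positive quadratic form}, Mathematika \textbf{18} (1971), 60--70.
\end{thebibliography}

\end{document}
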